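\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}{\noindent{\bf Proof} --- }
\newcommand{\qed}{\hfill$\blacksquare$\bigskip}

\begin{document}

\begin{center}
{\LARGE Convex ancient solutions\\[2mm] and the weak maximum principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract:} We give an elementary proof of the theorem of Huisken
and Sinestrari that characterizes the shrinking sphere among the closed convex
ancient solutions of the mean curvature flow. The analytic part consists of two
applications of the weak maximum principle. Both use the exponential of a
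tangential component of the position vector as a barrier. No integral estimate,
Harnack inequality, monotonicity formula or limit of rescaled flows is needed.

\section{Introduction}

Let $\mm$ be a closed manifold of dimension $n\ge2$, and let
$F:\mm\times I\to\rl^{n+1}$ be a smooth solution of the mean curvature flow
\begin{equation}\label{mcf}
\partial_tF=-H\nu ,
\end{equation}
where $\nu$ is the outer unit normal and $H$ is the mean curvature. We call the
solution {\em convex} if each $\mm_t=F(\mm,t)$ is the boundary of a convex body
$\Omega_t$, and {\em ancient} if $I=(-\infty,0)$.

Ancient solutions describe the flow near its singularities. The basic closed
example is the shrinking sphere, but there are other convex ones, such as the
ovals of White \cite{Wh} and Haslhofer--Hershkovits \cite{HH}, which become more
and more elongated as $t\to-\infty$. Huisken and Sinestrari
\cite[Theorem 1.1]{HS} showed that several natural bounds single out the sphere.
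In their result, which we now state, $h_{ij}$ is the second fundamental form,
$g_{ij}$ is the metric, and $\rho_-(t)$, $\rho_+(t)$ are the inradius and the
circumradius of $\Omega_t$. All constants are independent of $t$.

\begin{Theorem}\label{main}
For a closed convex ancient solution of \eqref{mcf} with $n\ge 2$, each of the
following conditions implies all the others.
\begin{description}
\item[(i)] The solution is a shrinking round sphere.
\item[(ii)] $h_{ij}\ge\varepsilon Hg_{ij}$ for some $\varepsilon>0$.
\item[(iii)] $\diam(\mm_t)\le C_1(1+\sqrt{-t})$ for some $C_1>0$.
\item[(iv)] $\rho_+(t)\le C_2\,\rho_-(t)$ for some $C_2>0$.
\item[(v)] $\max H(\cdot,t)\le C_3\min H(\cdot,t)$ for some $C_3>0$.
\item[(vi)] $|\mm_t|^{n+1}\le C_4|\Omega_t|^n$ for some $C_4>0$.
\item[(vii)] $\limsup_{t\to-\infty}\sqrt{-t}\,\max H(\cdot,t)<\infty$.
\end{description}
\end{Theorem}

The proof in \cite{HS} treats (ii) with the $L^p$ estimates and the convergence
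theorem of Huisken \cite{Hu1}. It reduces the other conditions to (ii) by means
of Hamilton's Harnack inequality \cite{Ha2}, a smooth limit of rescaled flows and
a splitting theorem. The shortest later proof known to us is that of Bourni,
Langford and Tinaglia \cite{BLT}; see also Wang \cite{Wa} and, for noncollapsed
solutions, \cite{HH}. It takes a smooth blow-down of the solution, identifies it
by the monotonicity formula \cite{Hu2} and the classification of convex
self-shrinkers, and compares it with the blow-up given by \cite{Hu1}. Langford
and Lynch \cite{LL} treat nonlinear speeds by integral estimates and rescaling.
Risa and Sinestrari \cite{RS} give another argument for the pinched case. Park
\cite{P} weakens the convexity assumption, using rescaling and the strong maximum
principle to reduce to Theorem \ref{main}.

The proof given here uses none of these results. From the theory of the flow it
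takes only the evolution equations and the weak maximum principle, which includes
comparison with spheres. It rests on the following observation. Let $A$ be the
second fundamental form. For an orthonormal pair of tangent vectors $\xi,\zeta$,
the entry $A(\xi,\zeta)$ solves the same linear equation as $H$, and it vanishes
for all pairs exactly at umbilical points. On the other hand, if $\xi$ is moved
by parallel transport, then
\[
\nabla_\zeta\langle F,\xi\rangle=-\langle F,\nu\rangle\,A(\xi,\zeta).
\]
Thus $\langle F,\xi\rangle$ has no critical points where $A(\xi,\zeta)\neq0$,
provided $\langle F,\nu\rangle>0$. Its exponential is therefore a strict
subsolution precisely where one is needed to improve the pinching. The same
function also has no critical points where $H$ is small, and this gives the lower
bound on $H$ that the argument requires.

The exponential barrier is E.~Hopf's classical device, and the parallel extension
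of vectors comes from Hamilton's maximum principle for tensors \cite{Ha1}. A
(strong) maximum principle on the frame bundle was used for the Ricci flow by
Brendle and Schoen \cite{BS}. What appears to be new is the barrier built from
$\langle F,\xi\rangle$ and its pairing with $A(\xi,\zeta)$.

Section 2 contains the computations. In Section 3 we prove that (iii) implies
(i), which is the substance of the theorem. In Section 4 we reduce the other
conditions to (iii). These reductions are essentially those of \cite{A} and
\cite{HS}, and we include their short proofs.

\section{Preliminaries}

We identify tangent vectors with their images in $\rl^{n+1}$. We write $W$ for
the Weingarten operator and $\lambda_1\le\dots\le\lambda_n$ for its eigenvalues.
By convexity $0\le\lambda_i\le H$. The standard evolution equations
\cite[Section 3]{Hu1} are
\begin{equation}\label{evol}
\partial_tg=-2HA,\qquad \heat W=|A|^2W,\qquad \heat H=|A|^2H .
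\end{equation}

For a unit vector $z$, let $\sigma(z,t)=\max_{p}\langle F(p,t),z\rangle$ be the
support function, and set
\[
u(p,t)=\langle F,\nu\rangle=\sigma(\nu(p,t),t).
\]
The function $\sigma(z,\cdot)$ is locally Lipschitz. Where it is differentiable,
its derivative is the value of $-H$ at a maximum point $p$, because $\nu=z$
there. Hence
\begin{equation}\label{supp}
\int_t^{t'}\min H(\cdot,\tau)\,d\tau\le\sigma(z,t)-\sigma(z,t')
\le\int_t^{t'}\max H(\cdot,\tau)\,d\tau\qquad(t<t').
\end{equation}
In particular $\Omega_{t'}\subset\Omega_t$.

We work on the set of all $(p,t,\xi,\zeta)$ such that $\xi,\zeta\in T_p\mm$ are
orthonormal for $g(t)$. On this set we consider the functions
\[
a=A(\xi,\zeta),\qquad y=\langle F,\xi\rangle .
\]
Clearly $a\le H$ and $|y|\le|F|$. If $e_1,\dots,e_n$ are orthonormal principal
directions, then
\begin{equation}\label{gap}
a=\frac{\lambda_n-\lambda_1}{2}\qquad\text{for}\quad
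\xi=\frac{e_n+e_1}{\sqrt2},\quad\zeta=\frac{e_n-e_1}{\sqrt2}.
\end{equation}
To differentiate at a given $(p,t,\xi,\zeta)$, we extend $\xi$ and $\zeta$ first
by parallel transport along the $g(t)$-geodesics issuing from $p$, and then in
time by
\[
\partial_t\xi=HW\xi,\qquad\partial_t\zeta=HW\zeta .
\]
The pair stays orthonormal, since $\partial_tg=-2HA$. At $(p,t)$ we have
$\nabla\xi=\nabla\zeta=0$ and $\Delta\xi=\Delta\zeta=0$. In this way $a$ and $y$
become ordinary functions near $(p,t)$, and $\nabla$, $\Delta$, $\partial_t$
denote their derivatives at $(p,t)$.

\begin{Lemma}\label{comp}
We have
\[
\heat a=|A|^2a,\qquad \nabla y=\xi-uW\xi,\qquad
\heat y=\langle F,W^2\xi\rangle\le|F|H^2 .
\]
\end{Lemma}
\pf When we differentiate $a=g(W\xi,\zeta)$ in time, the terms coming from $g$,
$\xi$ and $\zeta$ cancel. So the first formula follows from \eqref{evol}.

Next, $y=\omega_j\xi^j$ with $\omega_j=\langle F,\partial_jF\rangle$. The Gauss
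and Weingarten relations give
\[
\nabla_i\omega_j=g_{ij}-uh_{ij},\qquad\nabla_iu=h_i^k\omega_k .
\]
This proves the second formula. Together with the Codazzi equation
$\nabla^ih_{ij}=\nabla_jH$, it also gives
\[
\Delta y=-\langle F,W^2\xi\rangle-u\nabla_\xi H .
\]
Finally,
$\partial_t(dF(\xi))=-d(H\nu)(\xi)+dF(HW\xi)=-(\nabla_\xi H)\,\nu$, and
$\partial_tF$ is orthogonal to $\xi$. Hence $\partial_ty=-u\nabla_\xi H$, and the
third formula follows. \qed

We use the maximum principle in the following form.

\begin{Lemma}\label{mp}
Let $\Phi$ be a smooth function of $t,H,a,y$, with $t$ in a compact interval.
Suppose that $\Phi<0$ at the initial time, and that $\heat\Phi<0$ wherever
$\Phi=0$. Then $\Phi<0$ on the whole interval.
\end{Lemma}
\pf Otherwise, by compactness, there is a first time $t$ at which $\Phi$
vanishes, say at $(p,t,\xi,\zeta)$. After $\xi,\zeta$ are extended as above,
$\Phi$ is a function which is nonpositive up to time $t$ and zero at $(p,t)$.
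Thus $\partial_t\Phi\ge0\ge\Delta\Phi$ at $(p,t)$, a contradiction. \qed

\section{Solutions with a diameter bound}

We prove two estimates on finite time intervals, and then apply them to ancient
solutions. The first bounds the mean curvature from below.

\begin{Lemma}\label{lower}
For every $R\ge1$ there is $c=c(R)>0$ with the following property. If a closed
convex solution satisfies $|F|\le R\sqrt\tau$ on a time interval
$[t_0-\tau,t_0]$, then $H\ge c/\sqrt\tau$ on $\mm_{t_0}$.
\end{Lemma}
\pf By scaling we may assume that the interval is $[0,1]$. Set
\[
\alpha=20R,\qquad c=\frac{e^{-3\alpha R}}{2R},\qquad
E=e^{\alpha(y-2R+4Rt)},\qquad\Phi=c\,(E-1)-H .
\]
Since $|y|\le R$, we have $E<1$ at $t=0$, $E>2$ at $t=1$, and
$E\le e^{3\alpha R}$ throughout. In particular $\Phi<0$ at $t=0$.

Where $\Phi=0$ we have $H\le1/(2R)$. There $|uW\xi|\le RH\le1/2$, and so
$|\nabla y|\ge1/2$ by Lemma \ref{comp}. Therefore
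\begin{align*}
\heat\Phi&=c\alpha E\left(4R+\heat y-\alpha|\nabla y|^2\right)-|A|^2H\\
&\le c\alpha E\left(4R+\frac1{4R}-5R\right)<0 .
\end{align*}
By Lemma \ref{mp}, $H>c\,(E-1)>c$ at $t=1$. \qed

In particular $H>0$ on every closed convex ancient solution. The second estimate
says that a solution which stays at the scale $\sqrt{-t}$ for long enough is
almost umbilical.

\begin{Theorem}\label{round}
For all $R,c,\delta>0$ there is $L=L(R,c,\delta)>1$ with the following property.
If $t_0<0$ and a closed convex solution satisfies
\begin{equation}\label{hyp}
|F|\le R\sqrt{-t},\qquad u\ge c\sqrt{-t},\qquad H\ge\frac c{\sqrt{-t}}
\end{equation}
for $t\in[Lt_0,t_0]$, then $\lambda_n-\lambda_1\le4\delta H$ on $\mm_{t_0}$.
\end{Theorem}
\pf Write $s=\sqrt{-t}$ and, for $\alpha>0$, let
\[
Q=\frac1s\,e^{\alpha y/s}.
\]
Consider a point where $a\ge\delta H$. By Lemma \ref{comp} we have
$\nabla_\zeta y=-ua$, and hence $|\nabla y|\ge c\delta sH$. Moreover
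$|y|\le Rs$, $\heat y\le RsH^2$ and $1/s\le H/c$. It follows that
\begin{align*}
\heat Q&=Q\left(\frac{1+\alpha y/s}{2s^2}+\frac\alpha s\,\heat y
-\frac{\alpha^2}{s^2}|\nabla y|^2\right)\\
&\le QH^2\left(\frac{1+\alpha R}{2c^2}+\alpha R-\alpha^2c^2\delta^2\right).
\end{align*}
We fix $\alpha=\alpha(R,c,\delta)$ so large that the last bracket is at most
$-1$. Then
\begin{equation}\label{sub}
\heat Q\le-QH^2\qquad\text{wherever }a\ge\delta H .
\end{equation}
Set $\eta=\delta c\,e^{-\alpha R}$ and $\beta=\frac12\delta c^2e^{-2\alpha R}$.
Since $e^{-\alpha R}\le sQ\le e^{\alpha R}$ and $sH\ge c$, we have everywhere
\begin{equation}\label{size}
\eta Q\le\delta H,\qquad\eta QH\ge\frac{2\beta}{s^2}.
\end{equation}

Now let $L=e^{1/\beta}$ and, for $t\in[Lt_0,t_0]$, define
\[
\Lambda(t)=2\delta+\beta\log\frac t{t_0},\qquad\Phi=a+\eta Q-\Lambda H .
\]
At the initial time $\Lambda=1+2\delta$, so $\Phi<0$ by $a\le H$ and
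\eqref{size}. Where $\Phi=0$ we have $a=\Lambda H-\eta Q\ge\delta H$, so
\eqref{sub} applies. As $\Lambda'=-\beta/s^2$ and $a-\Lambda H<0$ at such a
point, we find
\begin{align*}
\heat\Phi&=|A|^2(a-\Lambda H)+\eta\,\heat Q+\frac{\beta H}{s^2}\\
&\le-\eta QH^2+\frac{\beta H}{s^2}\le-\frac{\beta H}{s^2}<0 .
\end{align*}
By Lemma \ref{mp}, $\Phi<0$ at time $t_0$. Thus $a<2\delta H$ for every
orthonormal pair on $\mm_{t_0}$, and \eqref{gap} gives the assertion. \qed

\begin{Theorem}\label{diam}
A closed convex ancient solution which satisfies {\rm(iii)} is a shrinking
sphere.
\end{Theorem}
\pf Fix $t_1<0$ and place the origin in $\Omega_{t_1}$. For $t\le t_1$ the origin
lies in $\Omega_t$, so (iii) gives $|F|\le R\sqrt{-t}$ for some $R\ge1$. We apply
Lemma \ref{lower} on $[2t,t]$, with $\sqrt2R$ in place of $R$, and obtain
$H\ge c/\sqrt{-t}$ for all $t\le t_1$. Since $\sigma(\cdot,t_1)\ge0$,
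inequality \eqref{supp} then yields
\[
u\ge2c\left(\sqrt{-t}-\sqrt{-t_1}\right)\ge c\sqrt{-t}\qquad
\text{for }t\le4t_1 .
\]
So \eqref{hyp} holds on $(-\infty,4t_1]$, and Theorem \ref{round} applies with
$t_0=4t_1$ and every $\delta>0$. Hence $\mm_{4t_1}$ is totally umbilical, that
is, a round sphere. As $t_1$ was arbitrary, every $\mm_t$ is a sphere. By
\eqref{supp} the centre is fixed and the radius $\rho$ satisfies
$\rho'=-n/\rho$. \qed

\section{Pinched solutions and the remaining conditions}

We begin with two facts about a single smooth convex hypersurface
$\mm=\partial\Omega$. Let $w(z)=\sigma(z)+\sigma(-z)$ be the width of $\Omega$ in
the direction $z$, and let $w_-$ be its minimum. The maximum of $w$ is
$\diam(\mm)$. Every convex body in $\rl^{n+1}$ satisfies
\begin{equation}\label{radii}
\rho_+\le\diam(\mm)\le2\rho_+,\qquad w_-\le(n+2)\rho_- .
\end{equation}
The first two inequalities are obvious and the last is classical; see
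\cite[Lemma 5.4]{A}. The next lemma is due to Andrews \cite[Theorem 5.1]{A}.

\begin{Lemma}\label{pinch}
If $H>0$ and $h_{ij}\ge\varepsilon Hg_{ij}$, then
$\diam(\mm)\le w_-/\varepsilon$.
\end{Lemma}
\pf The Gauss map has a smooth inverse $X:S^n\to\mm$, with $dX=W^{-1}$. We use it
to regard $H$ and $W$ as defined on $S^n$. For orthonormal vectors $z,v$, let
$\gamma(\theta)=z\cos\theta+v\sin\theta$. Then
$z=\gamma\cos\theta-\gamma'\sin\theta$ and $W^{-1}\gamma'\perp\gamma$, so
\[
w(z)=-\int_0^\pi\frac d{d\theta}\langle X(\gamma),z\rangle\,d\theta
=\int_0^\pi\langle W^{-1}\gamma',\gamma'\rangle\sin\theta\,d\theta .
\]
Here $1/H\le\langle W^{-1}\gamma',\gamma'\rangle\le1/(\varepsilon H)$. Let
$S\subset S^n$ be a great two-sphere containing $z$. Integrating over the circle
of all $v\in S$ orthogonal to $z$, we get
\[
\int_S\frac1H\le2\pi\,w(z)\le\frac1\varepsilon\int_S\frac1H .
\]
Since $n\ge2$, any two directions $z,z'$ lie on a common $S$. Hence
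$w(z)\le w(z')/\varepsilon$. \qed

The following is a shortened form of \cite[Lemma 4.4]{HS}.

\begin{Lemma}\label{iso}
If $|\mm|^{n+1}\le C|\Omega|^n$, then $\diam(\mm)\le C'\rho_-$, where $C'$
depends only on $C$ and $n$.
\end{Lemma}
\pf Projecting along a direction of least width, we see that
$|\Omega|\le w_-|\mm|$. Thus $|\Omega|^{n+1}\le Cw_-^{n+1}|\Omega|^n$, and
\eqref{radii} gives
\[
|\Omega|\le C(n+2)^{n+1}\rho_-^{n+1}.
\]
On the other hand, some point of $\Omega$ is at distance at least $\diam(\mm)/2$
from the centre of a largest inscribed ball. So $\Omega$ contains a right cone of
at least this height over an $n$-dimensional disc of radius $\rho_-$. Hence
$|\Omega|\ge c_n\rho_-^n\diam(\mm)$ with $c_n>0$, and the assertion follows. \qed

\noindent{\bf Proof of Theorem \ref{main}} --- A shrinking sphere has radius
$\sqrt{\rho_0^2-2nt}$ for some $\rho_0\ge0$, and it satisfies (ii)--(vii). By
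Theorem \ref{diam}, it remains to show that each of the other conditions implies
(iii). Since the bodies $\Omega_t$ are nested, it suffices to check (iii) for
sufficiently negative $t$. Recall that $H>0$ by Lemma \ref{lower}.

Conditions (ii) and (vi) both imply (iv), by Lemmas \ref{pinch} and \ref{iso}
together with \eqref{radii}.

Assume (iv), and let $t<-1$. A ball inscribed in $\Omega_t$, when evolved by the
flow, either vanishes by time $-1$ or lies in $\Omega_{-1}$ at that time. Hence
$\rho_-(t)^2\le\rho_-(-1)^2-2nt$. As $\diam(\mm_t)\le2C_2\rho_-(t)$, we obtain
(iii).

Assume (v). By \eqref{evol} and $|A|^2\ge H^2/n$, the function
$m(t)=\min H(\cdot,t)$ satisfies $(m^{-2})'\le-2/n$ almost everywhere.
Integrating over $[t,0)$ gives $m(t)^2\le n/(-2t)$, and (vii) follows.

Finally assume (vii), say $H\le C/\sqrt{-t}$ for $t\le T$. Then \eqref{supp}
gives
\[
\diam(\mm_t)\le\diam(\mm_T)+4C\sqrt{-t}\qquad\text{for }t\le T,
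\]
which is (iii). \qed

\end{document}
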